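\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rk}{rank}
\newcommand{\up}[2]{{}^{#1}{#2}}
\newcommand{\eps}{\varepsilon}

\title{Presenting relative Steinberg groups from one Weyl chamber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voronetsky found a presentation of the relative linear and simply laced Steinberg groups of rank at least $3$ by the generators $z_\alpha(a,p)$. We give a shorter proof that treats both cases at once. The new step is that, in the definition of the relative group, the action of the whole Steinberg group can be replaced by the action of one maximal unipotent subgroup. This step uses only the ordinary Steinberg relations. It replaces both root elimination for the presentation by the $z_\alpha(a,p)$ and Sinchuk's amalgamation theorem.
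\end{abstract}

\section{Introduction}

\subsection*{The theorem}

We write $\up gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. Let $R$ be a unital associative ring and $A$ a non-unital $R$-algebra, so that $A$ is an ideal of the unital ring $S=A\rtimes R$. We consider two cases. In both, $X$ stands for any of $A,R,S$, and $\rk\Phi\ge2$.
\begin{itemize}
\item[(L)] There are orthogonal idempotents $e_1+\dots+e_n=1$ in $R$ with $Re_iR=R$, and $\Phi=\mathsf A_{n-1}$. We write $ij$ for the root $\eps_i-\eps_j$, and put $X_{ij}=e_iXe_j$ and $s*t=st-ts$.
\item[(C)] The ring $S$ is commutative, and $\Phi$ is irreducible and simply laced, with structure constants $N_{\alpha\beta}$. Each $X_\alpha$ is a copy of $X$, and $s*t=N_{\alpha\beta}st$ for $s\in S_\alpha$, $t\in S_\beta$.
\end{itemize}
Thus $S_\alpha*S_\beta\subseteq S_{\alpha+\beta}$ if $\alpha+\beta\in\Phi$. A factor $x_{\alpha+\beta}(\dots)$ is omitted when $\alpha+\beta$ is not a root. The group $\St(X)$ has generators $x_\alpha(s)$, $s\in X_\alpha$, and relations
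\[
x_\alpha(s)x_\alpha(s')=x_\alpha(s+s'),\qquad
[x_\alpha(s),x_\beta(t)]=x_{\alpha+\beta}(s*t)\quad(\beta\ne-\alpha). \tag{St}
\]
Let $G=\St'(R,A)$ be the group with $\St(R)$-action presented by the generators $x_\alpha(a)$, $a\in A_\alpha$, the relations (St), and
\[
\up{x_\beta(p)}{x_\alpha(a)}=x_\alpha(a)\,x_{\alpha+\beta}(p*a)\qquad(p\in R_\beta,\ \beta\ne-\alpha). \tag{Act}
\]
A \emph{crossed module} is a homomorphism of $R$-algebras $d\colon A\to R$ with $ab=d(a)b=a\,d(b)$. Given one, $\St(R,A)$ is the quotient of $G$ by the relations $\up{x_\alpha(db)}g=x_\alpha(b)\,g\,x_\alpha(-b)$ for $g\in G$, $b\in A_\alpha$.

Take symbols $z_\alpha(a,p)$ with $a\in A_\alpha$, $p\in R_{-\alpha}$, and abbreviate $z_\alpha(a,0)$ to $x_\alpha(a)$. For $\alpha-\beta\in\Phi$, $b\in A_\beta$ and $q\in R_{-\beta}$, put
\begin{align*}
W_{\alpha,\beta}(a;p,q)&=z_\alpha(a,p)\,x_{\alpha-\beta}(q*a)\,x_{-\beta}(p*(q*a)),\\
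Z_{\alpha,\beta}(a,b;p,q)&=W_{\alpha,\beta}(a;p,q)\,W_{\beta,\alpha}(b;q,p).
\end{align*}
Let $H$ be the abstract group generated by these symbols, with the relations
\begin{align*}
z_\alpha(a+a',p)&=z_\alpha(a,p)\,z_\alpha(a',p), \tag{Add}\\
[z_\alpha(a,p),z_\beta(b,q)]&=1\qquad(\alpha\perp\beta), \tag{Dis}\\
\up{z_\alpha(c,r)}{Z_{\alpha+\beta,\beta}(a,b;p,q)}&=\up y{Z_{\alpha+\beta,\beta}(a+w,\,b+r*w;\,p,q)}, \tag{Conj}\\
Z_{\alpha+\beta,\beta}(a,\,q*a;\,r+q*p,\,p)&=Z_{\alpha,\alpha+\beta}(p*a,\,a;\,q,r). \tag{HW}
\end{align*}
In the last two relations $\alpha+\beta\in\Phi$, and in (Conj)
\begin{equation}\label{wvy}
w=c*(b-r*a),\qquad v=c*(p-r*q),\qquad y=x_{-\alpha-\beta}(r*v)\,x_{-\beta}(v).
\end{equation}

These are the relations of \cite{V1}, where $Z_{\alpha,\beta}$ is written $z_{\alpha\oplus\beta}$ in case (C), and $Z_{ik,jk}=z_{i\oplus j,k}$, $Z_{ij,ik}=z_{i,j\oplus k}$ in case (L). To match the linear list of \cite{V1} literally, we allow two variations. For any pair $(\alpha,\beta)$, relation (Conj) may be taken in \emph{reversed form}, with the two factors of $y$ and of each $Z$ interchanged; \cite{V1} does this for the pairs $(ij,ki)$. Also, (HW) need only be imposed for one of $(\alpha,\beta)$ and $(\beta,\alpha)$. The proof covers all these choices.

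\begin{theorem}[Voronetsky {\cite[Theorems 1 and 2]{V1}}]\label{main}\leavevmode
\begin{enumerate}
\item[(a)] The homomorphism $\pi\colon H\to G$, $z_\alpha(a,p)\mapsto\up{x_{-\alpha}(p)}{x_\alpha(a)}$, is surjective. It is bijective if $\rk\Phi\ge3$.
\item[(b)] For a crossed module $d$, the same holds for $\overline H\to\St(R,A)$, where $\overline H$ is the quotient of $H$ by
\[
z_\alpha(a,p+db)=\up{x_{-\alpha}(b)}{z_\alpha(a,p)}. \tag{Rel}
\]
\item[(c)] In the presentation of $\overline H$, the right side of {\rm(Conj)} may be replaced by
\[
Z_{\alpha+\beta,\beta}\bigl(a+w,\,b+r*w;\ p+d(r*v),\,q+dv\bigr).
\]
\end{enumerate}
\end{theorem}

\subsection*{Previous work}

Relative Steinberg groups are due to Keune \cite{K} and Loday \cite{L}. Sinchuk \cite[Theorem 9]{S} showed that the simply laced ones of rank at least $3$ are amalgams of groups of type $\mathsf A_3$.

The difficulty in Theorem~\ref{main} is that $\St(R)$ does not visibly act on $H$. In \cite[Lemmas 4--8]{V1} the action is obtained in case (L) by proving that $H$ does not change when two idempotents are merged. This requires maps in both directions, and a case-by-case check that they preserve (Conj) and (HW). Case (C) is then deduced from Sinchuk's theorem. The extension to unitary and doubly laced groups \cite{V2} uses more convex geometry, but follows the same plan of eliminating a root from the presentation by conjugates. The uniform statement in \cite[Lemma 1]{V3} is proved by citing \cite{V1,V2}. I know of no other proof.

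\subsection*{What is new}

For a system of positive roots $P$, let $U_P\le\St(R)$ be generated by the $x_\beta(R_\beta)$, $\beta\in P$. Let $G_P$ be the group with $U_P$-action presented by all the $x_\alpha(a)$, the relations (St), and the relations (Act) \emph{for $\beta\in P$ only}.

\begin{theorem}\label{chamber}
The natural map $G_P\to G$ is surjective. It is bijective if $\rk\Phi\ge3$.
\end{theorem}

Theorem~\ref{chamber} and the deduction of Theorem~\ref{main} from it are, to my knowledge, new. The deduction factors $G_P\to G$ as $G_P\twoheadrightarrow H\xrightarrow{\pi}G$. We construct no action on $H$, and the only map out of $H$ is the obvious map $\pi$. The long verifications of (Conj) and (HW) therefore disappear, as do the quotient root systems and the amalgamation theorem. The computation that takes their place is the single commutator identity \eqref{key}.

Some ingredients are borrowed, and all of these are proved below. Lemma~\ref{gen} is a variant of the familiar generation by opposite unipotent radicals. Lemma~\ref{delete} adapts to mixed coefficients the deletion of a root from the ordinary Steinberg presentation, used for pro-groups in \cite{V0,LSV}. Lemma~\ref{rewrite} and its induction on extreme roots come from \cite[Lemma 3]{V1}; our version works directly from the four defining relations. Otherwise we use only standard facts about root systems and unipotent groups.

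\section{Preliminaries}

A set $\Sigma\subseteq\Phi$ is \emph{unipotent} if it lies in a positive system and $(\Sigma+\Sigma)\cap\Phi\subseteq\Sigma$. A root $\beta\in\Sigma$ is \emph{extreme} if it is not a sum of two roots of $\Sigma$; then $\Sigma\setminus\beta$ is unipotent. Every root of $\Sigma$ is a sum of extreme roots. In particular, a positive system that meets $\Sigma$ contains an extreme root of $\Sigma$. We use three more elementary facts.
\begin{itemize}
\item[(F1)] Three roots, not necessarily distinct and no two opposite, lie in a common positive system unless their sum is $0$.
\item[(F2)] For every root $\delta$, the roots $\beta$ with $\delta-\beta\in\Phi$ span $\mathbb R\Phi$.
\item[(F3)] If $\alpha+\beta\in\Phi$, then $R_\alpha*X_\beta$ generates $X_{\alpha+\beta}$ additively, for $X=A,R,S$.
\end{itemize}
Fact (F1) is clear for independent roots, and is otherwise checked in $\mathsf A_1\times\mathsf A_1$ and $\mathsf A_2$. For (F2), let $V$ be the span of the roots $\nu\not\perp\delta$. If a root $\mu\perp\delta$ is not orthogonal to such a $\nu$, then $s_\mu\nu\not\perp\delta$, so $\mu\in V$. Thus $\Phi\subseteq V\cup V^\perp$, and $V=\mathbb R\Phi$ by irreducibility. The roots $\nu$ are the $\pm\beta$ of (F2) and $\pm\delta=\pm(\beta+(\delta-\beta))$, which gives (F2). Fact (F3) follows from $Re_iR=R$ in case (L), and is trivial in case (C).

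Let $T=(T_\alpha)$ be a family of subgroups $T_\alpha\le S_\alpha$ with $T_\alpha*T_\beta\subseteq T_{\alpha+\beta}$. Define $\St(T)$ by (St). For unipotent $\Sigma$, let $U_\Sigma(T)\le\St(T)$ be generated by the $x_\alpha(T_\alpha)$, $\alpha\in\Sigma$. This group is presented by the relations (St) among its generators, and it embeds in $\St(S)$. Indeed, these relations collect any word into a product ordered by height, and distinct such products are distinct in $S^\times$ or in the Chevalley group. Put $U_\Sigma=U_\Sigma(R)$. For extreme $\beta$ we have $U_\Sigma=U_{\Sigma\setminus\beta}\rtimes x_\beta(R_\beta)$.

Define $G_\Sigma$ in the same way as $G_P$. As an abstract group it has the generators $\up g{x_\alpha(a)}$, $g\in U_\Sigma$, and its relations are the $U_\Sigma$-translates of (St) and of (Act) for $\beta\in\Sigma$. Also put
\[
T^\Sigma_\alpha=\begin{cases}S_\alpha,&\alpha\in\Sigma,\\ A_\alpha,&\alpha\notin\Sigma,\end{cases}
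\qquad\qquad \Gamma_\Sigma=\St(T^\Sigma).
\]
Write $x_\alpha(a+p)=x_\alpha(a)x_\alpha(p)$. Since $x_{\alpha+\beta}$ commutes with $x_\alpha$ and $x_\beta$, it suffices to impose the commutator relations with each parameter in $A$ or in $R$. The resulting relations are (St) over $A$, (St) over $R$, and (Act). Hence
\[
\Gamma_\Sigma=G_\Sigma\rtimes U_\Sigma,\qquad \St(S)=G\rtimes\St(R).
\]

Finally, we check that $\pi$ is well defined. Relations (Add) and (Dis) are clear in $G$. By (Act), with its factors in either order,
\[
Z_{\alpha+\beta,\beta}(a,b;p,q)\mapsto\up uh,\qquad\text{where } u=x_{-\alpha-\beta}(p)x_{-\beta}(q),\quad h=x_{\alpha+\beta}(a)x_\beta(b).
\]
In $\St(S)$, conjugation by $x_{-\alpha}(r)x_\alpha(c)x_{-\alpha}(-r)$ sends $h$ to $x_{\alpha+\beta}(a+w)x_\beta(b+r*w)$ and $u$ to $yu$. This gives (Conj). The two sides of (HW) are the conjugates of $x_{\alpha+\beta}(a)$ by the two sides of
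\begin{equation}\label{two}
x_{-\alpha-\beta}(r+q*p)\,x_{-\beta}(p)\cdot x_{-\alpha}(q)=x_{-\alpha}(q)\,x_{-\alpha-\beta}(r)\cdot x_{-\beta}(p).
\end{equation}

\section{One chamber suffices}

\begin{lemma}\label{gen}
Let $J$ be a proper subset of the simple roots of $P$, and $\Sigma=P\setminus\mathbb RJ$. Then $G_\Sigma\to G_P$ is surjective.
\end{lemma}
\begin{proof}
Let $M\le\Gamma_P$ be generated by the $x_\beta(S_\beta)$ and $x_{-\beta}(A_{-\beta})$, $\beta\in\Sigma$. By (St), the remaining generators normalize $M$, so $M$ is normal. By (F2), each root $\delta\in\mathbb RJ$ is $\beta+\gamma$ with $\beta\in\Sigma$, $\gamma\in-\Sigma$. Then $x_\delta(A_\delta)\le M$ by (F3). Thus $M$ contains every $x_\alpha(A_\alpha)$, and hence their normal closure $G_P$. So each element of $G_P$ is the image of some $hu\in G_\Sigma\rtimes U_\Sigma$. Here $u=1$, because $U_\Sigma\to U_P$ is injective.
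\end{proof}

In the next two lemmas $\rk\Phi\ge3$, the root $\alpha$ is simple in $P$, and
\[
\Sigma=P\setminus\alpha,\qquad T=T^\Sigma,\qquad\delta=-\alpha.
\]
Let $\Delta$ be the group obtained from the presentation of $\Gamma_\Sigma$ by deleting the generators $x_\delta$ and all relations in which they occur. For every unipotent set $\Xi$ not containing $\delta$ there is a natural homomorphism $U_\Xi(T)\to\Delta$.

\begin{lemma}\label{delete}
The natural map $\Delta\to\Gamma_\Sigma$ is an isomorphism.
\end{lemma}
\begin{proof}
We first construct a homomorphism $\xi\colon A_\delta\to\Delta$ such that
\begin{equation}\label{xi}
\xi(s*t)=[x_\beta(s),x_\gamma(t)]\qquad(\beta+\gamma=\delta,\ s\in T_\beta,\ t\in T_\gamma).
\end{equation}
Each unordered decomposition $\delta=\beta+\gamma$ spans its own plane, and by (F2) there are at least two. Any two span a subsystem of type $\mathsf A_3$, in which they read $\delta=ij=ik+kj=il+lj$. We use the notation of (L) in this subsystem. In case (C) this means changing signs so that its structure constants are those of the $4\times4$ matrix units.

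The system $P$ orders the four indices, and $i,j$ are adjacent because $\alpha$ is simple. After exchanging $k$ and $l$ if necessary, we are in one of three situations:
\[
\begin{array}{c|ccc|cc}
 &T_{ik}&T_{kl}&T_{lj}&T_{il}&T_{kj}\\ \hline
\{i,j\}<k<l&S&S&A&S&A\\
l<\{i,j\}<k&S&A&S&A&A\\
k<l<\{i,j\}&A&S&S&A&S
\end{array}
\]
In each of them, by (F3), $T_{ik}T_{kl}$ generates $T_{il}$ and $T_{kl}T_{lj}$ generates $T_{kj}$. Also, each of $T_{ik}T_{kj}$ and $T_{il}T_{lj}$ generates $A_{ij}$.

For $m=k,l$ put $Q_m=\langle x_{im}(T_{im}),x_{mj}(T_{mj})\rangle\le\Delta$ and $\kappa_m(s,t)=[x_{im}(s),x_{mj}(t)]$. The groups $Q_k$ and $Q_l$ commute elementwise, so $C=Q_k\cap Q_l$ is central in both. Conjugating $[x_{ik}(s),x_{lj}(t)]=1$ by $x_{kl}(u)$ gives
\begin{equation}\label{key}
1=[x_{ik}(s)x_{il}(-su),\ x_{kj}(ut)x_{lj}(t)]=\kappa_k(s,ut)\,\kappa_l(-su,t).
\end{equation}
So both factors on the right lie in $C$. The products $ut$ generate $T_{kj}$ and the products $su$ generate $T_{il}$, so $Q_k/C$ and $Q_l/C$ are abelian. Hence $\kappa_k$ and $\kappa_l$ take values in $C$ and are biadditive, and \eqref{key} becomes
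\[
\kappa_k(s,ut)=\kappa_l(su,t).
\]
For $r\in e_kSe_k$ we obtain $\kappa_k(sr,ut)=\kappa_l(sru,t)=\kappa_k(s,rut)$. Thus $\kappa_k(sr,t')=\kappa_k(s,rt')$ for all $t'\in T_{kj}$.

In the first two rows of the table, write $e_i=\sum_\nu p_\nu q_\nu$ with $p_\nu\in R_{ik}$, $q_\nu\in R_{ki}$, and put $\xi(a)=\prod_\nu\kappa_k(p_\nu,q_\nu a)$. In the third row, write $e_j=\sum_\nu p_\nu q_\nu$ with $p_\nu\in R_{jk}$, $q_\nu\in R_{kj}$, and put $\xi(a)=\prod_\nu\kappa_k(ap_\nu,q_\nu)$. Moving $q_\nu s$, respectively $t'p_\nu$, to the other argument shows that $\xi(st')=\kappa_k(s,t')$. Then also $\kappa_l(su,t)=\xi(sut)$. This proves \eqref{xi} for our two decompositions. Either one alone determines $\xi$, so a single $\xi$ satisfies \eqref{xi} for all decompositions.

The image of $\xi(a)$ in $\Gamma_\Sigma$ is $x_\delta(a)$. It remains to check that the $\xi(a)$ satisfy the deleted commutator relations with $x_\mu$ for $\mu\ne\pm\delta$. Choose $\delta=\beta+\gamma$ whose plane $\Pi$ does not contain $\mu$. The set $\Xi=\Phi\cap(\Pi+\mathbb R_{>0}\mu)$ is unipotent and does not contain $\delta$. The elements $x_\beta(s)$ and $x_\gamma(t)$ normalize $U_\Xi(T)$. The map $\iota\colon U_\Xi(T)\to\Delta$ commutes with conjugation by them, since the relations involved do not contain $x_\delta$. As $\xi(a)$ is a word in these elements,
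\[
\up{\xi(a)}{\iota(h)}=\iota\bigl(\up{x_\delta(a)}h\bigr)\qquad(h\in U_\Xi(T)).
\]
Taking $h\in x_\mu(T_\mu)$ gives the required relation. Thus $x_\delta(a)\mapsto\xi(a)$ defines an inverse to $\Delta\to\Gamma_\Sigma$.
\end{proof}

\begin{lemma}\label{wall}
The map $G_{P\setminus\alpha}\to G_P$ is an isomorphism.
\end{lemma}
\begin{proof}
It is surjective by Lemma~\ref{gen}. For $p\in R_\alpha$ define $\theta_p$ on the generators of $\Delta$ by
\[
\theta_p(x_\beta(t))=x_\beta(t)\,x_{\alpha+\beta}(p*t)\qquad(\beta\ne-\alpha).
\]
A defining relation of $\Delta$ concerns roots $\beta,\gamma\ne-\alpha$ with $\beta+\gamma\notin\{0,-\alpha\}$. By (F1), some positive system $P'$ contains $\alpha,\beta,\gamma$. The relation holds in $U_{P'}(T)\le\St(S)$, this group maps to $\Delta$, and on it $\theta_p$ is conjugation by $x_\alpha(p)$. So $\theta_p$ respects the relation, and $\theta$ is an action of $R_\alpha$ on $\Delta\cong\Gamma_\Sigma$.

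The presentation of $\Gamma_P$ contains no relation between $x_\alpha$ and $x_{-\alpha}$. Hence all its relations hold in $\Gamma_\Sigma\rtimes_\theta R_\alpha$. The composite $\Gamma_\Sigma\to\Gamma_P\to\Gamma_\Sigma\rtimes_\theta R_\alpha$ is the inclusion, so $\Gamma_\Sigma\to\Gamma_P$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chamber}]
Join $P$ to $s_\alpha P$ whenever $\alpha$ is simple in $P$; then $P\cap s_\alpha P=P\setminus\alpha$. The resulting graph on the positive systems is the Cayley graph of the Weyl group, so it is connected. By Lemma~\ref{gen}, all the $G_P$ have the same image in $G$. This image contains the $x_\alpha(a)$ and is invariant under every $U_P$. Hence it is $G$.

Now let $\rk\Phi\ge3$. Lemma~\ref{wall} attaches to each edge an isomorphism
\[
G_P\xleftarrow{\ \sim\ }G_{P\cap P'}\xrightarrow{\ \sim\ }G_{P'}.
\]
It preserves every $x_\alpha(a)$ and is $U_{P\cap P'}$-equivariant. By the Coxeter presentation of the Weyl group \cite[\S1.9]{H}, the graph becomes simply connected when we fill in the polygons $\langle s_\alpha,s_\beta\rangle P$, where $\alpha,\beta$ are simple in $P$. All vertices of such a polygon contain $\Sigma=P\setminus(\mathbb R\alpha+\mathbb R\beta)$, and its edge isomorphisms commute with the maps from $G_\Sigma$. Since $G_\Sigma\to G_P$ is surjective by Lemma~\ref{gen}, the composite around the polygon is the identity. So the edge isomorphisms identify all the $G_P$ with one group $M$.

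Two positive systems containing a root $\beta$ are joined by a path of such systems, because a shortest path between them does not cross the wall $\beta^\perp$. So the action of $x_\beta(p)$ on $M$ is the same for all $P\ni\beta$. Any two non-opposite roots lie in a common $P$. Hence these actions satisfy (St), and $\St(R)$ acts on $M$. The elements $x_\alpha(a)\in M$ satisfy (St) and (Act), which gives an equivariant map $G\to M$. The composite $G_P\to G\to M=G_P$ is $U_P$-equivariant and fixes every $x_\alpha(a)$. It is therefore the identity.
\end{proof}

\section{Rewriting in the generators $z_\alpha(a,p)$}

\begin{lemma}\label{rewrite}
For each unipotent $\Sigma$ there is a unique family of elements $f_g(x_\alpha(a))\in H$, indexed by $g\in U_\Sigma$, $\alpha\in\Phi$ and $a\in A_\alpha$, such that
\begin{align*}
f_{x_{-\alpha}(p)}(x_\alpha(a))&=z_\alpha(a,p)&&\text{if $-\alpha\in\Sigma$ or $p=0$}, \tag{I}\\
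f_{g\,x_\gamma(q)}(x_\alpha(a))&=f_g(x_\alpha(a))\,f_g(x_{\alpha+\gamma}(q*a))&&\text{if $\gamma\in\Sigma$, $\gamma\ne-\alpha$}. \tag{II}
\end{align*}
Each $f_g$ extends to a homomorphism $\St(A)\to H$.
\end{lemma}
\begin{proof}
We use induction on $|\Sigma|$. If $\Sigma\subseteq\{-\alpha\}$, then (I) prescribes $f_g(x_\alpha(a))$. Otherwise $\Sigma$ has an extreme root $\beta\ne-\alpha$, and (II) expresses this element through the family for $\Sigma\setminus\beta$. So (I) and (II) determine the family, and the families are compatible with inclusions of unipotent sets. These rules also give
\begin{equation}\label{W}
f_{x_{-\alpha}(p)x_{-\beta}(q)}(x_\alpha(a))=W_{\alpha,\beta}(a;p,q)\qquad(\alpha-\beta\in\Phi).
\end{equation}
Here and below, when we factor an element of $U_\Sigma$, roots outside $\Sigma$ have parameter $0$.

\emph{Step 1: the definition.} Let $\beta\in\Sigma$ be extreme, and write $g=g'x_\beta(p)$ with $g'\in U_{\Sigma\setminus\beta}$. For any positive system $P\ni\beta$, the formula
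\[
f^\beta_g(h)=f_{g'}\bigl(\up{x_\beta(p)}h\bigr)
\]
defines a homomorphism $U_P(A)\to H$. It satisfies
\begin{equation}\label{shift}
f^\beta_{gu}(h)=f^\beta_g(\up uh)\qquad(u\in U_{\Sigma\cap P},\ h\in U_P(A)).
\end{equation}
To see this, write $x_\beta(p)u=u'x_\beta(p')$ with $u'\in U_{(\Sigma\cap P)\setminus\beta}$, and apply (II) for $\Sigma\setminus\beta$ to the factors of $u'$.

We claim that $f_g^\beta(x_\alpha(a))=f_g^\gamma(x_\alpha(a))$ for distinct extreme roots $\beta,\gamma\ne-\alpha$. If $\alpha+\beta+\gamma\ne0$, choose $P\ni\alpha,\beta,\gamma$ by (F1). Write $g=g''u$ with $g''\in U_{\Sigma\setminus\{\beta,\gamma\}}$ and $u\in x_\beta(R_\beta)x_\gamma(R_\gamma)$. By \eqref{shift}, both values equal $f_{g''}(\up u{x_\alpha(a)})$.

Suppose that $\alpha+\beta+\gamma=0$. A third extreme root, if there is one, differs from $\beta+\gamma=-\alpha$, and the previous case compares it with both $\beta$ and $\gamma$. Otherwise $\Sigma=\{\beta,\gamma,\beta+\gamma\}$. After renaming the roots, the two factorizations of $g$ are then those of \eqref{two}. By \eqref{W}, the two values are the two sides of (HW). This proves the claim.

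Define $f_g(x_\alpha(a))$ to be this common value, or by (I) if $\Sigma\subseteq\{-\alpha\}$. Then (I) holds by induction. A positive system $P$ that meets $\Sigma$ contains an extreme root $\beta$, and $f_g=f_g^\beta$ on the generators of $U_P(A)$. Taking $P\ni\alpha,\gamma$, we see that \eqref{shift} gives (II). We also see that $f_g$ respects (St) for any two roots of such a $P$.

\emph{Step 2: the remaining Steinberg relations.} By (F1), the relation (St) for a pair $\alpha,\alpha'$ remains to be checked only when $\Sigma\subseteq\{-\alpha,-\alpha',-\alpha-\alpha'\}$. For $\alpha=\alpha'$ it is then (Add), and for $\alpha\perp\alpha'$ it is (Dis). The other pairs have the form $(\alpha,\alpha+\beta)$ or $(\alpha,\beta)$, with $\alpha,\beta,\alpha+\beta\in\Phi$. In both cases
\[
g=ut,\qquad u=x_{-\alpha-\beta}(p)\,x_{-\beta}(q),\qquad t=x_{-\alpha}(r).
\]
Since also $g=t\,x_{-\alpha-\beta}(p-r*q)\,x_{-\beta}(q)$, we have, with $v$ and $y$ as in \eqref{wvy},
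\[
f_g(x_\alpha(c))=f_t(x_\alpha(c))\,f_t(x_{-\beta}(-v))=y^{-1}z_\alpha(c,r).
\]
The last equality is trivial if $u=1$, since then $v=0$. Otherwise it holds because $f_t$ and $f_1$ are homomorphisms by induction. Next, (II), additivity and \eqref{W} give
\[
F(a,b):=f_g(x_{\alpha+\beta}(a))\,f_g(x_\beta(b))=Z_{\alpha+\beta,\beta}(a,\,b+r*a;\,p,q).
\]
So (Conj), with $b+r*a$ in place of $b$, says exactly that
\[
\up{f_g(x_\alpha(c))}{F(a,b)}=F(a+c*b,\,b).
\]
Taking $b=0$ gives (St) for $(\alpha,\alpha+\beta)$. Taking $a=0$ then gives it for $(\alpha,\beta)$.

For the reversed form of (Conj), reverse the two factors of $F$. The same argument applies, because $f_u(x_{\alpha+\beta}(a))$ commutes with $f_u(x_\beta(r*a))$: trivially if $r=0$, and by induction otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
By Lemma~\ref{rewrite} and the abstract presentation of $G_\Sigma$, there are homomorphisms
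\[
\varphi_\Sigma\colon G_\Sigma\to H,\qquad \up g{x_\alpha(a)}\mapsto f_g(x_\alpha(a)),
\]
compatible with inclusions of unipotent sets. The composite $\pi\varphi_\Sigma$ is the natural map, since the elements $\up g{x_\alpha(a)}\in G$ satisfy the same recursion (I), (II).

By Lemma~\ref{gen}, the maps $\varphi_P$ and $\varphi_{P'}$ have the same image for adjacent positive systems, and hence for all positive systems. This image contains every $z_\alpha(a,p)$: take $P\ni-\alpha$. So $\varphi_P$ is surjective. By Theorem~\ref{chamber}, $\pi\varphi_P$ is surjective, and bijective if $\rk\Phi\ge3$. The same therefore holds for $\pi$.
\end{proof}

\section{Crossed modules}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
By (a), it suffices to show that $\St(R,A)$ is the quotient of the abstract group $G$ by (Rel). The elements $\bar b=db-b$, $b\in A$, form an ideal $\bar A$ of $S$ with $A\bar A=\bar AA=0$. The defining relations of $\St(R,A)$ say that the $x_\alpha(\bar b)$ act trivially, so they imply (Rel). In turn, (Rel) with $p=0$ kills the subgroup $K\le G$ generated by all the elements $[x_\alpha(\bar b),x_{-\alpha}(a)]$. It is thus enough to show that $K$ is normal in $\St(S)$ and that every $x_\alpha(\bar b)$ centralizes $G/K$.

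Let $\gamma\ne\pm\alpha$ be a root and $V=\Phi\cap(\gamma+\mathbb Z\alpha)$. An element $x_{\pm\alpha}(s)$ acts on the abelian group $U_V(S)=\bigoplus_{\nu\in V}S_\nu$ by $m\mapsto m+s*m$. Since $A\bar A=\bar AA=0$, the actions of $x_\alpha(\bar b)$ and $x_{-\alpha}(a)$ commute. The groups $x_\gamma(S_\gamma)$, $\gamma\ne\pm\alpha$, generate $\St(S)$ by (F2) and (F3). Hence $K$ is central in $\St(S)$.

Modulo $K$, every $x_\gamma(\bar b)$ commutes with every $x_\beta(a)$. For $\beta\ne\alpha$, the conjugate $\up{x_{-\beta}(-p)}{x_\alpha(\bar b)}$ is a product of root elements with parameters in $\bar A$. So $x_\alpha(\bar b)$ also commutes with $z_\beta(a,p)$. Finally, (HW) and (F3) express each $z_\alpha(a,p)$ through the $z_\beta$ with $\beta\ne\alpha$ and the root elements over $A$. Since $\pi$ is surjective, $x_\alpha(\bar b)$ centralizes $G/K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
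The two versions of (Conj) coincide when $p=q=0$. We show that their right sides are always equal, using only this common case, (Add), (Dis) and (Rel). The common case with $r=0$, together with (Add) and (Dis), gives (St). With $a=0$ it gives
\begin{equation}\label{zx}
[z_\alpha(c,r),x_\beta(b)]=x_{\alpha+\beta}(c*b)\,x_\beta(r*(c*b))\qquad(\alpha+\beta\in\Phi).
\end{equation}
Now let $\alpha-\beta\in\Phi$. Then, for $b$ in $A_{-\alpha}$ and $A_{-\beta}$ respectively,
\[
\up{x_{-\alpha}(b)}{W_{\alpha,\beta}(a;p,q)}=W_{\alpha,\beta}(a;p+db,q),\qquad
\up{x_{-\beta}(b)}{W_{\alpha,\beta}(a;p,q)}=W_{\alpha,\beta}(a;p,q+db).
\]
The first identity follows from (Rel) and (St). For the second, $x_{-\beta}(b)$ commutes with the last two factors of $W_{\alpha,\beta}$, and by \eqref{zx}
\[
\up{x_{-\beta}(b)}{z_\alpha(a,p)}=z_\alpha(a,p)\,[z_\alpha(-a,p),x_{-\beta}(b)]=z_\alpha(a,p)\,x_{\alpha-\beta}(b*a)\,x_{-\beta}(p*(b*a)).
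\]
Apply these identities to both factors of $Z_{\alpha+\beta,\beta}$ on the right side of (Conj). Conjugation by $y$ replaces $(p,q)$ by $(p+d(r*v),\,q+dv)$, as required.
\end{proof}

\begin{thebibliography}{9}
\bibitem{H} J.~E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.
\bibitem{K} F.~Keune, The relativization of $K_2$, \emph{J. Algebra} 54 (1978), 159--177.
\bibitem{LSV} A.~Lavrenov, S.~Sinchuk and E.~Voronetsky, Centrality of $\mathrm K_2$ for Chevalley groups: a pro-group approach, arXiv:2009.03999.
\bibitem{L} J.-L. Loday, Cohomologie et groupe de Steinberg relatifs, \emph{J. Algebra} 54 (1978), 178--202.
\bibitem{S} S.~Sinchuk, On centrality of $K_2$ for Chevalley groups of type $E_l$, arXiv:1502.02463.
\bibitem{V0} E.~Voronetsky, Centrality of $\mathrm K_2$-functor revisited, arXiv:2004.08551.
\bibitem{V1} E.~Voronetsky, Explicit presentation of relative Steinberg groups, arXiv:2104.09602.
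\bibitem{V2} E.~Voronetsky, A presentation of relative unitary Steinberg groups, \emph{St. Petersburg Math. J.} 35 (2024), 929--957; arXiv:2206.11885.
\bibitem{V3} E.~Voronetsky, Cosheaves of Steinberg pro-groups, arXiv:2305.18611.
\end{thebibliography}

\end{document}
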